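# An elementary proof of the stability of symplectic leaves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crainic and Fernandes proved that a compact symplectic leaf is stable if its second relative Poisson cohomology vanishes. We give a short proof by a Picard iteration in the supremum norm, without Sobolev spaces, elliptic theory or variational methods. It needs only $C^1$-small perturbations, in every dimension, and it also proves their theorem for Lie algebroids. One further identity gives their strong stability theorem and the conjecture stated in their paper.

## 1. Results

All structures are smooth, and $C^m$ refers to the compact-open topology.

Let $S$ be a compact symplectic leaf of a Poisson manifold $(M,\pi)$. The differential $[\pi,\cdot\,]$ restricts to $\Gamma(\Lambda^\bullet TM|_S)$, with cohomology $H^\bullet_{\pi,S}(M)$. This complex contains the de Rham complex of $S$. The cohomology of the quotient is the *relative Poisson cohomology* $H^\bullet_\pi(M,S)$, and the projection induces maps
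$$\Phi^j:H^j_{\pi,S}(M)\to H^j_\pi(M,S).$$

Identify a tubular neighbourhood of $S$ with the normal bundle $p:E\to S$. Let $H$ be a finite-dimensional vector space. We say that $S$ **persists with parameter space $H$** if, for every neighbourhood $V$ of $S$, there are a $C^1$-neighbourhood $\mathcal V$ of $\pi$ among Poisson structures, an open ball $B\subset H$ about $0$, and sections $s_{\theta,k}\in\Gamma(E)$, for $\theta\in\mathcal V$ and $k\in B$, such that:

* the graphs of the $s_{\theta,k}$ are leaves of $\theta$ contained in $V$, distinct for distinct $k$;
* $s_{\theta,k}(x)$ is smooth in $(k,x)$;
* $(\theta,k)\mapsto s_{\theta,k}$ is continuous for the $C^m$-topologies on $\theta$ and $s$, for every $m\ge1$.

These leaves are diffeomorphic to $S$. Since $B$ is diffeomorphic to $H$, they form a smooth family parametrized by $H$.

**Theorem A (main theorem).** *If $H^2_\pi(M,S)=0$, then $S$ persists with parameter space $H^1_\pi(M,S)$.*

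The same argument gives three more results.

**Theorem B.** *Let $S$ be a compact leaf of a Lie algebroid $\mathcal A$, with the Bott representation on its normal bundle $E$. If $H^1(\mathcal A|_S;E)=0$, then $S$ persists among Lie algebroid structures on $\mathcal A$, with parameter space $H^0(\mathcal A|_S;E)$.*

**Theorem C.** *The conclusion of Theorem A holds under the weaker hypothesis $\Phi^2=0$.*

**Theorem D.** *If $H^2_{\pi,S}(M)=0$, then $S$ persists with parameter space $\operatorname{im}\Phi^1$, through leaves symplectomorphic to $S$.*

### Previous work

Theorems A, B and D are due to Crainic and Fernandes [CF1], with $C^\kappa$-neighbourhoods in place of $C^1$-neighbourhoods. They require $\kappa>\frac12\dim S+1$ in A and D, and $\kappa>\frac12\dim S$ in B. They conjectured that $\Phi^2=0$ guarantees at least one nearby leaf diffeomorphic to $S$.

Their proof encodes Vorobjev's description of Poisson structures near a leaf [V] in a bigraded Lie algebra. It extends restriction and linearization along sections to Sobolev spaces, and studies the resulting elliptic complexes using parametrices. It then finds critical points of a Sobolev energy, and shows that they are leaves by inverting a perturbed Laplacian.

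When $S$ is a point, short finite-dimensional proofs and many generalizations are known [CF2, DW, Si, SZ]. For leaves of positive dimension I know of no proof other than that of [CF1], and of no proof of the conjecture.

### What is new

The new results are the elementary proof, the $C^1$-topology in all dimensions, and Theorem C, which settles the conjecture. The proof of Theorem A has three steps.

1. The leaf equation has the form $c(s):=N(s)-Ds=0$, where $D$ is a fixed differential and $N$ involves no derivatives of $s$. Since anchors preserve brackets, $\|Dc(s)\|\le3\varepsilon\|c(s)\|$ in the supremum norm (§2).
2. An almost closed cochain is almost exact, in the same norm (§3).
3. Picard iteration therefore halves $\|c(s)\|$ at each step (§4).

Section 5 matches the hypotheses and completes Theorems A and B. Section 6 is needed only for C and D.

Seeking leaves as graphs, with a Bianchi identity for the defect $c(s)$, comes from [CF1]. In the Poisson case the splitting in §2 is Vorobjev's. Solving a projected equation and using a Bianchi identity for the rest is a classical device of Kuranishi and of Nijenhuis and Richardson [NR]. The patching in §3 is modelled on Weil's proof of de Rham's theorem [W].

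No result of [CF1] or [V] is used. Theorems A and B need only textbook facts about Lie algebroids [CFM], calculus, and the contraction principle with parameters.

## 2. The leaf equation

A Lie algebroid structure $\theta$ on $\mathcal A\to M$ has an anchor $\rho_\theta$ and a bracket $[\ ,\ ]_\theta$, and the anchor preserves brackets. A Poisson structure $\theta$ gives one on $T^*M$, with the same leaves:
$$\beta(\rho_\theta\alpha)=\theta(\alpha,\beta),\qquad [\alpha,\beta]_\theta=\mathcal L_{\rho_\theta\alpha}\beta-i_{\rho_\theta\beta}\,d\alpha. \tag{1}$$
Call two structures *close* if, on a compact neighbourhood of $S$, their anchors are $C^1$-close and the structure functions of their brackets are $C^0$-close. By (1), $C^1$-close Poisson structures are close in this sense.

In §§2–4, $\pi$ is any Lie algebroid structure with a compact leaf $S$. The restriction $A=\mathcal A|_S$ is a Lie algebroid with bracket $[\ ,\ ]$ and surjective anchor $\rho:A\to TS$. Put $\mathfrak g=\ker\rho$. The Bott representation on $E$ is
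$$\nabla_as=[\rho_\pi\tilde a,\tilde s]|_S \bmod TS,$$
where tildes denote extensions. It defines a differential $D$ on $\mathcal E^j=\Gamma(\Lambda^jA^*\otimes E)$, with cohomology $H^\bullet(A;E)$. In low degrees,
$$Ds(a)=\nabla_as,\qquad Dc(a,b)=\nabla_a(c(b))-\nabla_b(c(a))-c([a,b]).$$

Choose a bundle map $v:\mathcal A|_E\to p^*\mathfrak g$ which is the identity on $\mathfrak g$ along $S$. In the Poisson case $\mathfrak g=E^*$, and we take $v$ to be the restriction of covectors to the fibres of $p$. Use $(\rho,v)$ to identify $A=TS\oplus\mathfrak g$.

Fix metrics on $TS$, $\mathfrak g$ and $E$, the last two dual in the Poisson case. Write $\|\cdot\|$ for the supremum of the pointwise operator norm, and $E_r$ for the closed disc bundle of radius $r$.

The map
$$J_\theta=(p_*\rho_\theta,\,v):\mathcal A|_E\to p^*A$$
is the identity along $S$ when $\theta=\pi$. So it is invertible over $E_r$ for small $r$ and $\theta$ close to $\pi$. For $a\in\Gamma(A)$ put
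$$\hat a=J_\theta^{-1}a,\qquad X_a=\rho_\theta\hat a .$$
The purpose of this choice is that **$X_a$ projects to $\rho a$, whatever $\theta$ is**.

For $s\in\Gamma(E)$ with $\|s\|\le r$, define the *defect* $c_\theta(s)\in\mathcal E^1$ by
$$c_\theta(s)(a)=X_a\circ s-s_*(\rho a).$$
The right side is vertical, so it is a section of $E$. If $c_\theta(s)=0$, the image of $\rho_\theta$ along the graph of $s$ is exactly the tangent bundle of the graph. The graph is then a compact connected integral manifold, hence a leaf of $\theta$.

A prime will denote the derivative along the fibres of $E$.

**Lemma 1.** *There are smooth fibre-preserving maps $N_\theta:E_r\to A^*\otimes E$ and $R_\theta:E_r\to\Lambda^2A^*\otimes\mathfrak g$ such that every defect $c=c_\theta(s)$ satisfies*
$$c=N_\theta(s)-Ds, \tag{2}$$
$$Dc(a,b)=N_\theta'(s)(a)\,c(b)-N_\theta'(s)(b)\,c(a)+c\big(R_\theta(s)(a,b)\big). \tag{3}$$
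*Given $\varepsilon>0$, for every small enough $r$ and all $\theta$ close enough to $\pi$ (depending on $r$),*
$$\|N'_\theta\|\le\varepsilon,\qquad \|R_\theta\|\le\varepsilon,\qquad\|N_\theta(0)\|\le\varepsilon r. \tag{4}$$
*In particular $\|Dc\|\le3\varepsilon\|c\|$.*

*Proof.* Put
$$R_\theta(a,b)=J_\theta[\hat a,\hat b]_\theta-[a,b].$$
Since $X_a$ projects to $\rho a$, the Leibniz terms cancel, so $R_\theta$ is $C^\infty(S)$-bilinear. Since $[X_a,X_b]$ projects to $\rho[a,b]$, it takes values in $\mathfrak g$.

In a local trivialization of $E$ write $X_a=\rho a+f_a(x,y)\,\partial_y$. Let $L_a(x)$ be the matrix $f_a'(x,0)$ for $\theta=\pi$. Then
$$c(a)=f_a(x,s)-(\rho a)s,\qquad \nabla_as=(\rho a)s-L_as.$$
So (2) holds with $N_\theta(x,y)(a)=f_a(x,y)-L_a(x)y$. By (2), $N_\theta$ does not depend on the trivialization.

The chain rule, with $(\rho a)s=f_a(x,s)-c(a)$, gives
$$(\rho a)\,c(b)=(X_af_b)(x,s)-f_b'(x,s)\,c(a)-(\rho a)(\rho b)s.$$
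Because $\rho_\theta$ preserves brackets, $X_af_b-X_bf_a=f_{[a,b]+R_\theta(a,b)}$ at each point. Antisymmetrizing therefore gives
$$(\rho a)\,c(b)-(\rho b)\,c(a)=c\big([a,b]+R_\theta(s)(a,b)\big)+f_a'\,c(b)-f_b'\,c(a).$$
Subtracting $c([a,b])+L_ac(b)-L_bc(a)$ yields (3).

Finally, $N_\pi$, $N_\pi'$ and $R_\pi$ vanish along $S$. So (4) holds strictly for $\theta=\pi$ and small $r$. It then holds for nearby $\theta$, because $N_\theta$, $N'_\theta$ and $R_\theta$ depend continuously on the 1-jet of the anchor and on the structure functions. ∎

## 3. Almost closed cochains are almost exact

Call a seminorm $q$ on $\mathcal E^1$ a **test** if $q(c)=O(\|c\|)$ and
$$D\mathcal E^0=\{c\in\mathcal E^1:\ Dc=0,\ q(c)=0\}.$$
For example, $q=0$ is a test when $H^1(A;E)=0$. For Theorem A, $q$ will measure the failure of $c$ to be skew-symmetric.

**Lemma 2.** *For every test $q$ there are a linear map $h:\mathcal E^1\to\mathcal E^0$ and a constant $C>0$ such that*
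$$\|hc\|\le C\|c\|,\qquad \|c-Dhc\|\le C\big(\|Dc\|+q(c)\big). \tag{5}$$

*Proof.* Consider smooth sections of a bundle over an open subset of $S$ which depend linearly on $c\in\mathcal E^1$. Call such a section *negligible* if near each point it has the form
$$\sum_{j=1}^m\lambda_j(c)\,\phi_j+O(\|Dc\|),$$
with fixed smooth sections $\phi_j$ and linear functionals $\lambda_j(c)=O(\|c\|)$. Sums and smooth bundle maps preserve negligibility. For a negligible section on all of $S$, a partition of unity gives one global expression of this form.

*Step 1: local primitives.* On a coordinate ball let $e=\sum x^i\partial_i$, viewed as a section of $TS\subset A$. Trivialize $E$ and $\mathfrak g$ by frames that are parallel along rays, for the connections $\nabla_X$ and $[X,\cdot\,]$, $X\in TS$. Put
$$u(x)=\int_0^1c(e)(tx)\,\frac{dt}t,\qquad \bar c=c-Du.$$
Since $e$ vanishes at $0$, the section $u$ is smooth and locally $O(\|c\|)$. We have $\bar c(e)=0$ and $D\bar c=Dc$. Hence, for each section $b$ of $A$,
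$$e\cdot\bar c(b)=\bar c([e,b])+Dc(e,b).$$
A member $\xi$ of the frame of $\mathfrak g$ has $[e,\xi]=0$. Also $\bar c(\xi)(0)=c(\xi)(0)$, since $u(0)=0$ and $\nabla_\xi$ has order zero. For the coordinate fields, $[e,\partial_i]=-\partial_i+\eta_i$ with $\eta_i\in\Gamma(\mathfrak g)$. Integrating along rays gives
$$\bar c(\xi)(x)=c(\xi)(0)+\int_0^1Dc(e,\xi)(tx)\,\frac{dt}t,$$
$$\bar c(\partial_i)(x)=\int_0^1\big(\bar c(\eta_i)+Dc(e,\partial_i)\big)(tx)\,dt.$$
Substitute the first formula into the second. Up to $O(\|Dc\|)$, the section $\bar c$ depends only on the value $c(0)$, linearly and with smooth coefficients. So $\bar c$ is negligible.

*Step 2: patching.* Cover $S$ by finitely many such balls, with primitives $u_i$ and a subordinate partition of unity $\chi_i$. On an overlap, $D(u_i-u_j)=\bar c_j-\bar c_i$ is negligible. Hence so is $w=u_i-u_j$. Indeed, in coordinates centred at any point of the overlap, and in a frame parallel along rays,
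$$w(x)=w(0)+\int_0^1Dw(e)(tx)\,\frac{dt}{t},\qquad w(0)=O(\|c\|).$$
Put $Pc=\sum\chi_iu_i$, so that $\|Pc\|=O(\|c\|)$. Since $\sum d\chi_i=0$,
$$c-DPc=\sum_i\chi_i\bar c_i-\sum_{i,j}\chi_j\,\rho^*d\chi_i\otimes(u_i-u_j),$$
which is negligible. Thus
$$c=DPc+Kc+Gc,\qquad \|Gc\|=O(\|Dc\|), \tag{6}$$
where $K$ is a bounded linear map into a finite-dimensional subspace $Y\subset\mathcal E^1$.

*Step 3: linear algebra.* Define a seminorm on $\mathcal E^1$ by
$$\nu(c)=q(c)+\sup_{\|\varphi\|_{C^1}\le1}\int_S\langle Dc,\varphi\rangle\,d\mathrm{vol},\qquad\varphi\in\mathcal E^2 .$$
Its null space is $D\mathcal E^0$. Clearly $\nu(c)=O(\|Dc\|+q(c))$, and integration by parts gives $\nu(c)=O(\|c\|)$.

Write $Y=(Y\cap D\mathcal E^0)\oplus Y_1$. Choose a linear map $Q:Y\to\mathcal E^0$ such that $DQ$ is the projection onto the first summand. On the finite-dimensional space $Y_1$ the seminorm $\nu$ is a norm, so $\|y-DQy\|=O(\nu(y))$ for $y\in Y$.

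The map $h=P+QK$ is bounded, and (6) gives
$$c-Dhc=(Kc-DQKc)+Gc,\qquad \nu(Kc)\le\nu(c)+\nu(Gc)=O(\|Dc\|+q(c)).$$
This proves (5). ∎

## 4. The iteration

Let $H=\ker(D:\mathcal E^0\to\mathcal E^1)$. Its elements are parallel sections over the connected manifold $S$, so $H$ is finite-dimensional.

**Proposition 3.** *Let $q$ be a test. Consider a class of structures $\theta$ whose defects satisfy $q(c_\theta(s))\le3\varepsilon\|c_\theta(s)\|$ whenever (4) holds. Then $S$ persists within this class, with parameter space $H$.*

*Proof.* Let $\Pi$ be the $L^2$-orthogonal projection onto $H$, which is bounded for $\|\cdot\|$. Replacing $h$ by $(1-\Pi)h$ and enlarging $C$, we may assume $\Pi h=0$. Applying (5) to $c=Ds$ shows that $s-hDs\in H$. Therefore
$$hDs=s-\Pi s. \tag{7}$$
Extend $h$ by continuity to continuous sections. Put $\varepsilon=1/(14C)$, and choose $r$ and $\mathcal V$ so that $E_r\subset V$ and (4) holds on $\mathcal V$.

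For $\theta\in\mathcal V$ and $k\in H$ with $\|k\|<r/2$, consider
$$T(s)=k+hN_\theta(s)$$
on the continuous sections with $\|s\|\le r$. By (4), $T$ has Lipschitz constant at most $C\varepsilon<1$, and $\|T(s)\|\le r/2+2C\varepsilon r<r$. So $T$ has a unique fixed point $s=s_{\theta,k}$. It is the uniform limit of the smooth sections $s_0=k$, $s_{j+1}=T(s_j)$.

*The fixed point is a leaf.* Put $c_j=c_\theta(s_j)$. Since $\Pi s_j=k$, equations (2) and (7) give
$$s_{j+1}-s_j=hc_j,\qquad c_{j+1}=\big(N_\theta(s_{j+1})-N_\theta(s_j)\big)+(c_j-Dhc_j).$$
By Lemmas 1 and 2,
$$\|c_{j+1}\|\le C\varepsilon\|c_j\|+C(3\varepsilon+3\varepsilon)\|c_j\|=\tfrac12\|c_j\|.$$
Hence $Ds_j=N_\theta(s_j)-c_j$ converges uniformly to $N_\theta(s)$. The $TS$-component of $D$ is an ordinary covariant derivative, so $s$ is $C^1$ and
$$Ds=N_\theta(s). \tag{8}$$
This expresses all first derivatives of $s$ as smooth functions of $(x,s(x))$. Thus $s$ is smooth, and its graph is a leaf of $\theta$ in $V$. Distinct $k$ give distinct leaves, because $\Pi s=k$.

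*Dependence on parameters.* Composition with the smooth map $N_\theta$ is a smooth operation on $C^m$ sections, for every $m\ge0$. By the contraction principle with parameters, $s_{\theta,k}\in C^0$ is continuous in $(\theta,k)$ and smooth in $k$. Its derivative
$$\partial_ks_{\theta,k}=\big(1-hN_\theta'(s_{\theta,k})\big)^{-1}\big|_H \tag{9}$$
is also continuous in $(\theta,k)$.

If $s_{\theta,k}$ is smooth in $k$ with values in $C^m$, then by (8) it is so with values in $C^{m+1}$. By induction it is smooth in $(k,x)$. The same induction gives continuity in $(\theta,k)$ for the $C^m$-topologies, since $N_\theta$ is a pointwise smooth function of the anchor $\rho_\theta$. ∎

## 5. Proof of Theorems A and B

**Theorem B** is Proposition 3 with $q=0$. ∎

Now let $\pi$ be Poisson, so that $A=T^*M|_S$ and $\mathfrak g=E^*$. Up to sign, the differential $[\pi,\cdot\,]$ on $\Gamma(\Lambda^\bullet A^*)$ is the Koszul differential $d_A$ of $A$. The de Rham subcomplex is $\rho^*\Omega^\bullet(S)$. Define
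$$\iota:\Gamma(\Lambda^{j+1}A^*)\to\mathcal E^j,\qquad \langle\xi,\iota w(a_1,\dots,a_j)\rangle=w(a_1,\dots,a_j,\xi)\quad(\xi\in\mathfrak g).$$
Its kernel is $\rho^*\Omega^{j+1}(S)$. Since $\rho\xi=0$, formula (1) gives
$$\langle\xi,\nabla_as\rangle=(\rho a)\langle\xi,s\rangle-\langle[a,\xi],s\rangle .$$
With this, the Koszul formula for $d_Aw(a_0,\dots,a_j,\xi)$ reads $\iota d_A=D\iota$.

So $\iota$ identifies the relative complex, which is zero in degree $0$, with a subcomplex of $\mathcal E^{\bullet-1}$. Its degree 1 part is all of $\mathcal E^0$, whence $H^1_\pi(M,S)=H$. Its degree 2 part consists of those $c\in\mathcal E^1$ that are skew-symmetric on $\mathfrak g$. This is the null space of the seminorm
$$q_0(c)=\sup\{|\langle\xi,c(\xi)\rangle|:\ \xi\in\mathfrak g,\ |\xi|\le1\}.$$

**Proof of Theorem A.** The hypothesis $H^2_\pi(M,S)=0$ says exactly that $q_0$ is a test. If $\theta$ is Poisson and $\xi\in\Gamma(\mathfrak g)$, then
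$$\langle\xi,c_\theta(s)(\xi)\rangle=\hat\xi(X_\xi)\circ s=\theta(\hat\xi,\hat\xi)\circ s=0.$$
So $q_0(c_\theta(s))=0$, and Proposition 3 applies. ∎

## 6. The conjecture and strong stability

In this section $\theta$ is Poisson, $a,b,a_1,a_2,a_3$ are sections of $TS\subset A$, and $\sum$ is the cyclic sum over $1,2,3$. Let $\sigma(a,b)$ be the $\mathfrak g$-component of $[a,b]$. For $c\in\mathcal E^1$ define a 3-form on $S$ by
$$\tau(c)(a_1,a_2,a_3)=\sum\langle\sigma(a_1,a_2),c(a_3)\rangle.$$
For $w\in\Gamma(\Lambda^2A^*)$ the Koszul formula gives
$$(d_Aw)|_{TS}=d(w|_{TS})+\tau(\iota w). \tag{10}$$

Define $F_\theta:E_r\to\Lambda^2T^*S$ by $F_\theta(a,b)=\theta(\hat a,\hat b)$. If the graph of $s$ is a leaf, then $s_*a=X_a\circ s$, so $F_\theta(s)$ is the pullback of its symplectic form.

**Lemma 4.** *We have $F_\theta'(a,b)=-(\sigma+R_\theta)(a,b)$. If (4) holds, every defect $c=c_\theta(s)$ satisfies*
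$$\|\tau(c)-d(F_\theta(s))\|\le3\varepsilon\|c\|.$$

*Proof.* The forms $\hat a,\hat b$ annihilate vertical vectors, and brackets with $X_a,X_b$ preserve vertical vector fields. So for a vertical field $Z$, formula (1) gives
$$[\hat a,\hat b]_\theta(Z)=-d\hat a(X_b,Z)=Z(\hat a(X_b))=-Z(F_\theta(a,b)).$$
This is the first claim.

For the second, take commuting local vector fields $a_i$. Then $[X_{a_i},X_{a_j}]$ is vertical. The Koszul formula for $[\theta,\theta]=0$ gives
$$\sum X_{a_3}F_\theta(a_1,a_2)=\sum\hat a_3([X_{a_1},X_{a_2}])=0.$$
Since $s_*a_3=X_{a_3}\circ s-c(a_3)$, it follows that
$$d(F_\theta(s))(a_1,a_2,a_3)=\sum\big\langle(\sigma+R_\theta(s))(a_1,a_2),\,c(a_3)\big\rangle.$$
Both sides are tensorial, and (4) gives the estimate. ∎

**Proof of Theorem C.** Put
$$q(c)=q_0(c)+\inf_{\eta\in\Omega^2(S)}\|\tau(c)-d\eta\|.$$
By de Rham's theorem, a form is exact if its integrals over all smooth cycles vanish. So the infimum is zero exactly when $\tau(c)$ is exact.

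We check that $q$ is a test. If $c\in D\mathcal E^0$, then $c=\iota w$ with $d_Aw=0$, so $q(c)=0$ by (10).

Conversely, suppose $Dc=0$ and $q(c)=0$. Then $c=\iota w$ for some $w$, and $d_Aw\in\ker\iota=\rho^*\Omega^3(S)$. By (10), $d_Aw=\rho^*d\eta$ for some $\eta$. So $w-\rho^*\eta$ is a cocycle mapping to $c$. Since $\Phi^2=0$, we get $c\in D\mathcal E^0$.

Lemma 4 gives $q(c_\theta(s))\le3\varepsilon\|c_\theta(s)\|$, and Proposition 3 applies. ∎

**Proof of Theorem D.** The hypothesis implies $\Phi^2=0$, so Theorem C provides the leaves $s_{\theta,k}$. Consider the classes of their symplectic forms,
$$\Psi_\theta(k)=[F_\theta(s_{\theta,k})]\in H^2(S).$$
Periods are bounded functionals for $\|\cdot\|$. So $\Psi$ is smooth in $k$, and $\Psi$ and $\partial_k\Psi$ are continuous in $(\theta,k)$. We have $s_{\pi,0}=0$, and (9) and Lemma 4 give
$$d\Psi_\pi(0)\,k=-[\langle\sigma,k\rangle].$$

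Extend $k\in H\subset\Gamma(\mathfrak g^*)$ by zero on $TS$. Then $d_Ak(a,b)=-\langle\sigma(a,b),k\rangle$. Thus $d\Psi_\pi(0)$ is the connecting map in the exact sequence
$$H^1_{\pi,S}(M)\xrightarrow{\ \Phi^1\ }H^1_\pi(M,S)\longrightarrow H^2(S)\longrightarrow H^2_{\pi,S}(M)=0.$$
It is surjective, with kernel $\operatorname{im}\Phi^1$.

Let $\omega_S=F_\pi(0)$ be the symplectic form of $S$. Apply the finite-dimensional implicit function theorem with parameter $\theta$. For $\theta$ near $\pi$, the small solutions of $\Psi_\theta(k)=[\omega_S]$ form a smooth graph over a ball in $\operatorname{im}\Phi^1$, depending continuously on $\theta$.

The corresponding forms $F_\theta(s_{\theta,k})$ are cohomologous to $\omega_S$. After shrinking the neighbourhoods, they are so close to $\omega_S$ that the segment joining each of them to $\omega_S$ consists of symplectic forms. By Moser's theorem [M], the forms in a smooth path of cohomologous symplectic forms on a closed manifold are symplectomorphic. ∎

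**Example.** Let $M=T^4\times(-1,1)$ have the leaves $(T^4\times\{t\},(1+t)\omega)$, with $\omega$ the standard form, and let $S=T^4\times\{0\}$. Then $H^2_\pi(M,S)=H^1(T^4)\neq0$, and $H^2_{\pi,S}(M)$ contains $H^2(T^4)/\mathbb R[\omega]\ne0$. So neither Theorem A nor Theorem D applies. However, $\tau(c)=-\omega\wedge c$, and multiplication by $[\omega]$ is injective on $H^1(T^4)$. By (10), $\Phi^2=0$, so $S$ is stable by Theorem C.
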